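# The Köcher principle for quaternionic modular forms, by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narita's Köcher principle states that automorphic forms generating quaternionic discrete series on groups of type $F_4$, $E_6$, $E_7$, $E_8$ automatically have moderate growth. We give a short proof using the second derivative test and Siegel sets. It needs no Fourier expansion, no Whittaker functions and no holomorphic Köcher principle. It also covers $G_2$ and $SO(4,N)$, which Narita's theorem excludes.

## 1. The result

Let $\mathbf G$ be a connected adjoint group over $\mathbb Q$ whose real Lie algebra $\mathfrak g$ is simple and noncompact. Put $G=\mathbf G(\mathbb R)^\circ$. Let $K$ be a maximal compact subgroup, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Write $\|g\|$ for the operator norm of $\operatorname{Ad}g$ with respect to the associated inner product on $\mathfrak g$.

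We assume that $G$ is *quaternionic* [GW]. This means that $K$ has a normal subgroup $S\cong SU(2)$ which acts on $\mathfrak p\cong\mathbb H^m$ as multiplication by unit quaternions. Thus $\mathfrak p_{\mathbb C}=\mathbb C^2\otimes W$, with $S$ acting on the first factor. The values of $m$ are as follows.

| Type | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ | $SO(4,N)$, $N\ge3$ | $SU(2,q)$, $Sp(1,q)$ |
|---|---|---|---|---|---|---|---|
| $m$ | 2 | 7 | 10 | 16 | 28 | $N$ | $q$ |

For $n\ge1$, let $(\tau,V_n)$ be the space of symmetric $2n$-linear forms on $\mathbb C^2$. It is a unitary representation of $K$ on which the centralizer of $S$ acts trivially. Elements of $\mathfrak g_{\mathbb C}$ act on functions on $G$ as left-invariant vector fields. We study smooth $V_n$-valued functions satisfying

$$F(gk)=\tau(k)^{-1}F(g)\quad(k\in K),\qquad \mathcal DF=0. \tag{1}$$

Here $\mathcal D$ is the Schmid operator [P, §1.1]. The derivative of $F$ along $\mathfrak p$ takes values in

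$$V_n\otimes\mathfrak p_{\mathbb C}^*\cong(\operatorname{Sym}^{2n+1}\mathbb C^2\oplus\operatorname{Sym}^{2n-1}\mathbb C^2)\otimes W,$$

and $\mathcal DF$ is its second component.

**Theorem.** *Let $m\ge2$ and $n\ge1$, and let $\Gamma\subset G\cap\mathbf G(\mathbb Q)$ be arithmetic. There are a compact set $\Omega\subset G$ and a number $a>0$ such that every smooth $F:\Gamma\backslash G\to V_n$ satisfying (1) obeys*

$$|F(g)|\le\|g\|^{a}\max_\Omega|F|\qquad(g\in G).$$

**Corollary (Köcher principle).** *Let $m\ge2$. Let $\varphi$ be a smooth function on $\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A)$, right invariant under a compact open subgroup of $\mathbf G(\mathbb A_f)$. Suppose that either*

1. *$\varphi$ is $V_n$-valued and satisfies (1), or*
2. *$\varphi$ is scalar-valued and $K$-finite, and generates a quaternionic discrete series as a $(\mathfrak g,K)$-module.*

*Then $\varphi$ and all its derivatives have moderate growth.*

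### Previous results

Narita established the principle for $Sp(1,q)$, $q>1$, in [N1]. The best previous result I know for the other groups is the main theorem of [N2] (Theorem 1.3, restated as Theorem 3.8(2)). It treats the groups of type $F_4,E_6,E_7,E_8$ attached to rational cubic norm structures. I know of no other proof of it.

That proof develops a Fourier–Jacobi expansion and inserts Pollack's explicit solution of the Schmid equation [P], extended to growing Whittaker functions. It then eliminates the growing terms, bounds the Fourier coefficients and sums two series of Bessel functions. Finally it applies the holomorphic Köcher principle to the constant term. This last step is unavailable for $G_2$ and $SO(4,N)$.

### What is new

The proof below replaces all of those steps by three short lemmas, with no case distinctions.

1. The function $|F|^2$ is subharmonic along quaternionic subspaces, up to a term of order zero.
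2. Hence its value at a point inside a horoball is controlled by its value at a nearby point on the boundary.
3. Far out in $\Gamma\backslash G/K$, leaving a suitable horoball brings us closer to the base point.

The conclusion is also stronger than that of [N2]. It includes $G_2$, $SO(4,N)$ and $SU(2,q)$ for $q\ge2$. It holds for every rational form, every arithmetic subgroup and every $n\ge1$, with a bound uniform in $F$.

The strategy is modelled on the pseudoconcavity of Hermitian arithmetic quotients, due to Andreotti–Grauert [AG] and Borel [B2]. Subharmonicity along quaternionic lines is Alesker's notion of plurisubharmonicity [A]. A Hartogs phenomenon for the flat analogue of $\mathcal D$ appears in [W]. No result of these four papers is used. Our inputs are two standard facts about Hessians and classical reduction theory, each stated where it is needed.

## 2. A differential inequality

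Give $X=G/K$ the Killing metric, with distance $d$ and base point $o$. Each $g\in G$ identifies $T_{go}X$ with $\mathfrak p$. Call a subspace of $T_{go}X$ *quaternionic* if it corresponds to an $S$-stable subspace of $\mathfrak p$. This does not depend on $g$, because $S$ is normal in $K$.

For a subspace $E$ of a tangent space, let $\Delta_Ef$ be the trace of $\operatorname{Hess}f$ on $E$. The curves $ge^{tZ}o$ with $Z\in\mathfrak p$ are geodesics. So $\Delta_Ef=\sum_i(Z_i^2f)(g)$ for any orthonormal basis $Z_i$ of $E$.

**Lemma 1.** *There is $c>0$ such that, for every $F$ satisfying (1), the function $u=|F|^2$ on $X$ satisfies*

$$\Delta_Eu\ge-cu\quad\text{for every quaternionic tangent subspace }E. \tag{2}$$

*Proof.* The equation $\mathcal DF=0$ says that, for each $w\in W$, the expression $((z_0\otimes w)F)(z_1,\dots,z_{2n})$ is symmetric in all of $z_0,\dots,z_{2n}\in\mathbb C^2$. Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. Let $F_j$ be the value of $F$ on $j$ copies of $e_1$ and $2n-j$ copies of $e_2$. Then

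$$(e_1\otimes w)F_j=(e_2\otimes w)F_{j+1}\qquad(0\le j<2n). \tag{3}$$

Let $L\subset\mathfrak p$ be a quaternionic line, with orthonormal basis $Z_1,\dots,Z_4$. Then $L_{\mathbb C}=\mathbb C^2\otimes W_L$ with $\dim W_L=2$. The Killing form is symmetric and $S$-invariant, so on $L_{\mathbb C}$ it is the product of the determinant on $\mathbb C^2$ and a symplectic form on $W_L$. Choose a symplectic basis $w,w'$ of $W_L$, and put

$$A=e_1\otimes w,\quad B=e_2\otimes w,\quad A'=e_1\otimes w',\quad B'=e_2\otimes w'.$$

The basis dual to $A,B,A',B'$ is $B',-A',-B,A$. Therefore

$$\textstyle\sum_i Z_i^2=AB'+B'A-BA'-A'B.$$

All quaternionic lines are $S$-equivariantly isometric, so we may take these four vectors bounded independently of $L$.

Their commutators lie in $\mathfrak k_{\mathbb C}$, which acts on $F$ through the constant matrices $-d\tau$. Write $\equiv$ for equality modulo such commutator terms. By (3),

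$$AB'F_j=AA'F_{j-1}\equiv A'AF_{j-1}=A'BF_j\equiv BA'F_j\qquad(j\ge1),$$

$$AB'F_0\equiv B'AF_0=B'BF_1\equiv BB'F_1=BA'F_0.$$

Hence

$$\textstyle\sum_i Z_i^2F=M_LF, \tag{4}$$

where $M_L\in\operatorname{End}V_n$ is independent of $F$ and bounded independently of $L$. It follows that

$$\Delta_Lu=2\operatorname{Re}\langle M_LF,F\rangle+2\textstyle\sum_i|Z_iF|^2\ge-2\|M_L\|\,u.$$

Every quaternionic subspace is an orthogonal sum of at most $m$ lines, so (2) follows. ∎

## 3. A maximum principle in horoballs

A *Busemann function* on $X$ has the form $b(y)=\lim_{t\to\infty}(d(y,\ell(t))-t)+\text{const}$, where $\ell$ is a unit-speed geodesic ray. We use two standard facts.

**(H1)** A Busemann function is smooth and $|\nabla b|=1$. At a point where $\nabla b=v\in\mathfrak p$, its Hessian is the quadratic form $Q_v$ of the positive semidefinite square root of $(\operatorname{ad}v)^2|_{\mathfrak p}$. See, for example, [D, Lemma 4.9].

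**(H2)** For $x\in X$, the smooth function $\rho=\sqrt{1+d(x,\cdot)^2}-1$ satisfies $|\nabla\rho|\le1$ and $\operatorname{Hess}\rho\le1+\kappa$, where $-\kappa^2$ is a lower bound for the curvature and $\kappa>0$. Indeed, Hessian comparison gives $\operatorname{Hess}(d^2/2)\le\kappa d\coth(\kappa d)\le1+\kappa d$, and $\rho$ is a concave function of $d^2/2$ with derivative $(1+d^2)^{-1/2}$.

**Lemma 2.** *Let $m\ge2$ and $c,T>0$. There are $C,D>1$ with the following property. Let $u\ge0$ be a smooth function on $X$ satisfying (2), let $x\in X$, and let $b$ be a Busemann function with $b(x)=0$. Then some $y\in X$ satisfies*

$$b(y)=T,\qquad d(x,y)\le D,\qquad u(x)\le Cu(y).$$

*Proof.* **Step 1: for a unit vector $v\in\mathfrak p$, the trace of $Q_v$ on $(\mathbb Hv)^\perp$ is positive.**

Put $L=\mathbb Hv$ and $E=L^\perp$, and suppose the trace is zero. Since $Q_v$ is semidefinite, $(\operatorname{ad}v)^2E=0$. Since $\operatorname{ad}v$ is diagonalizable, $[v,E]=0$. Applying $S$ gives $[L,E]=0$.

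By the Jacobi identity, $[E,E]$ kills $L$. Likewise $[L,L]$ kills $E$, and so preserves $L=E^\perp$. Thus $\mathfrak k=[\mathfrak p,\mathfrak p]=[L,L]+[E,E]$ preserves $L$. But $\mathfrak k$ acts irreducibly on $\mathfrak p$ because $\mathfrak g$ is simple, and $L\ne\mathfrak p$ because $m\ge2$. This is a contradiction.

**Step 2: a barrier.** By Step 1, continuity and compactness, there are $\delta>0$ and $0<\varepsilon<1$ such that $Q_v$ has trace at least $2\delta$ on $(\mathbb Hv')^\perp$ whenever $|v|=1$ and $|v'-v|\le\varepsilon$. Decrease $\varepsilon$ so that $4m(1+\kappa)\varepsilon\le\delta$, and put

$$\psi=1+b-\varepsilon\rho.$$

Then $|\nabla\psi-\nabla b|\le\varepsilon$. By (H1) and (H2), at every point of $X$,

$$\Delta_E\psi\ge\delta\quad\text{and}\quad d\psi|_E=0,\qquad\text{where }E=(\mathbb H\nabla\psi)^\perp. \tag{5}$$

Consider the closed set $\Lambda=\{\psi\ge0,\ b\le T\}$, which contains $x$. On $\Lambda$ we have $\psi\le1+T$ and $\varepsilon\rho\le1+T$. So $\Lambda$ is compact and lies within distance $D=1+(1+T)/\varepsilon$ of $x$.

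**Step 3: the second derivative test.** If $u(x)=0$, obtain $y$ by following $\nabla b$ from $x$ for time $T$. Otherwise fix an integer $k>c(1+T)/\delta$, and let $y$ maximize $f=u\psi^k$ on $\Lambda$. Then $f(y)\ge f(x)=u(x)>0$, so $\psi(y)>0$.

If $b(y)<T$, then $y$ is an interior maximum, and $\operatorname{Hess}f\le0$ there. But (2) and (5) give, at $y$,

$$\Delta_Ef=\psi^k\Delta_Eu+ku\psi^{k-1}\Delta_E\psi\ \ge\ f\cdot\Big(-c+\frac{k\delta}{1+T}\Big)>0.$$

Therefore $b(y)=T$, and $u(x)\le f(y)\le(1+T)^ku(y)$. Take $C=(1+T)^k$. ∎

## 4. Moving away from the cusps

Put $r(x)=d(x,\Gamma o)$. This function is $\Gamma$-invariant and $1$-Lipschitz.

**Lemma 3.** *There is $C_0>0$ with the following property. For every $D>0$ there is $R\ge1$ such that each $x$ with $r(x)\ge R$ admits a Busemann function $b$ with $b(x)=0$ and*

$$r(y)\le r(x)-b(y)+C_0\qquad\text{whenever }d(x,y)\le D.$$

It is essential that $C_0$ does not depend on $D$.

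*Proof.* If $\Gamma\backslash X$ is compact, take $R>\max r$. Otherwise let $\mathbf P\neq\mathbf G$ be a minimal parabolic $\mathbb Q$-subgroup. Its rational Langlands decomposition gives $\mathbf P(\mathbb R)=P^1\rtimes\exp\mathfrak a$ with $\mathfrak a\subset\mathfrak p$. Here $P^1$ is the subgroup on which all rational characters have absolute value one. Let $\mathfrak a^+$ be the closed positive chamber.

Define $Y:X\to\mathfrak a$ by $Y(pe^Zo)=Z$ for $p\in P^1$. This is the orthogonal projection to $\mathfrak a$ of the Iwasawa coordinate. So $Y$ is $1$-Lipschitz, and for a unit vector $H\in\mathfrak a^+$ the function $-\langle H,Y\rangle$ is the Busemann function of the ray $e^{tH}o$.

Classical reduction theory [B1, §§8, 12, 13] provides a finite set $\Sigma\subset\mathbf G(\mathbb Q)$ with two properties.

**(R1)** Every point of $X$ lies within a fixed distance of $\Gamma\,\Sigma\exp(\mathfrak a^+)\,o$.

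**(R2)** For $\sigma\in\Sigma$, the group $\sigma^{-1}\Gamma\sigma\cap P^1$ is cocompact in $P^1$.

Property (R1) expresses that finitely many rational translates of a Siegel set cover $\Gamma\backslash X$, and that a Siegel set stays within bounded distance of $\exp(\mathfrak a^+)o$. Property (R2) is the compactness criterion.

Below, $O(1)$ denotes a quantity bounded in terms of these data alone. Fix $\sigma\in\Sigma$ and put $Y_\sigma(y)=Y(\sigma^{-1}y)$.

*An upper bound for $r$.* Write $y=\sigma pe^Zo$. By (R2), after moving $y$ by an element of $\Gamma$, we may take $p$ in a fixed compact set. Then $d(y,o)\le|Z|+d(\sigma po,o)$. Thus

$$r(y)\le|Y_\sigma(y)|+O(1)\qquad(y\in X). \tag{6}$$

*A lower bound on the chamber.* We claim that

$$r(\sigma e^{tH}o)\ge t-O(1)\qquad(H\in\mathfrak a^+,\ |H|=1,\ t\ge0). \tag{7}$$

This is an easy case of Siegel's distance conjecture (see [L]), and we prove it directly.

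For each maximal parabolic $\mathbb Q$-subgroup containing $\mathbf P$, choose a rational vector $v_i\in\bigwedge\mathfrak g$ spanning the top exterior power of the Lie algebra of its unipotent radical. The group $\mathbf P$ acts on $v_i$ by a rational character, with weight $\lambda_i\in\mathfrak a^*\cong\mathfrak a$. Hence

$$|g^{-1}v_i|=e^{-\langle\lambda_i,Y(go)\rangle}|v_i|\qquad(g\in\mathbf G(\mathbb R)).$$

The vectors $\gamma^{-1}\sigma v_i$, for $\gamma\in\Gamma$, are nonzero points of a fixed lattice. Their lengths are therefore bounded below, which gives $\langle\lambda_i,Y_\sigma(\gamma o)\rangle\le O(1)$. The $\lambda_i$ are positive multiples of the fundamental weights, so $H$ is a combination of them with bounded nonnegative coefficients. Consequently

$$d(\sigma e^{tH}o,\gamma o)\ge\langle H,\,tH-Y_\sigma(\gamma o)\rangle\ge t-O(1)$$

for all $\gamma\in\Gamma$. This proves (7).

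*Conclusion.* By (R1) and $\Gamma$-invariance, we may assume that $d(x,\sigma e^{tH}o)=O(1)$, with $\sigma,t,H$ as above. Then $t=r(x)+O(1)$ by (6) and (7). Put

$$b(y)=\langle H,\,Y_\sigma(x)-Y_\sigma(y)\rangle.$$

Since $\sigma$ is an isometry, this is a Busemann function, and it vanishes at $x$.

Let $d(x,y)\le D$ and $Z=Y_\sigma(y)-tH$. Then $|Z|\le D+O(1)$ and $\langle H,Z\rangle=-b(y)+O(1)$. Choose $R$ so large that $r(x)\ge R$ forces $t>0$ and $|Z|^2\le 2t$. By (6),

$$r(y)\le|tH+Z|+O(1)\le t+\langle H,Z\rangle+\frac{|Z|^2}{2t}+O(1)\le r(x)-b(y)+O(1).\qquad∎$$

## 5. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Choose the constants in the following order. Take $c$ from Lemma 1 and $C_0$ from Lemma 3. Take $C,D$ from Lemma 2 with $T=C_0+1$. Finally take $R$ from Lemma 3 for this $D$. None of them depends on $F$.

Let $u=|F|^2$. If $r(x)\ge R$, apply Lemma 2 to the Busemann function given by Lemma 3. We obtain a point $y$ with

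$$r(y)\le r(x)-1,\qquad u(x)\le Cu(y).$$

After at most $r(x)$ repetitions we reach a point where $r<R$. Since $u$ is $\Gamma$-invariant,

$$u(x)\le C^{\,r(x)}\max_{d(o,\cdot)\le R}u\qquad(x\in X).$$

The Cartan decomposition gives $r(go)\le d(o,go)\le\sqrt{\dim\mathfrak g}\,\log\|g\|$. The Theorem follows with

$$\Omega=\{g\in G:d(o,go)\le R\},\qquad a=\tfrac12\sqrt{\dim\mathfrak g}\,\log C.\qquad∎$$

*Proof of the Corollary.* Adelic moderate growth means that $g\mapsto\varphi(gh)$ has moderate growth on $\mathbf G(\mathbb R)$ for each $h\in\mathbf G(\mathbb A_f)$ [BJ, §4]. By real approximation $\mathbf G(\mathbb R)=\mathbf G(\mathbb Q)G$, so it suffices to consider $g\in G$, for every $h$. Each such function is left invariant under an arithmetic group. In case 1 the Theorem applies to it directly.

To treat derivatives, sum (4) over $m$ orthogonal lines and add the squares of a basis of $\mathfrak k$. This gives $\square F=MF$, where $\square$ is a left-invariant elliptic operator on $G$ and $M$ is a constant matrix. Fix a compact neighbourhood $\mathcal U$ of the identity. Interior elliptic estimates and left invariance give

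$$|(\partial F)(g)|\le C_\partial\max_{g\,\mathcal U}|F|\qquad(\partial\in U(\mathfrak g_{\mathbb C})).$$

So all derivatives have moderate growth, with the same exponent.

In case 2, the quaternionic discrete series has minimal $K$-type $V_n^*\cong V_n$ for some $n\geq 1$, and it does not contain $\operatorname{Sym}^{2n-1}\mathbb C^2\otimes W$ ([GW]; see [P, §1.1]). Evaluating the functions in the minimal $K$-type therefore defines a function $F$ satisfying (1). By irreducibility, $\varphi$ is a finite sum of derivatives of components of $F$. Case 1 completes the proof. ∎

**Remark.** For $G_2$ and $SO(4,N)$, the obstacle noted in [N2, Proposition 3.6] is that the constant term involves elliptic modular forms, which might be singular at the cusps. The constant term is an average of $F$ over a compact set. So the Theorem shows that such singularities never occur.

## 6. Complement: the Fourier–Jacobi expansion

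The proof of the Köcher principle is complete. Theorem 3.8 of [N2] also has a first part, an expansion formula, which we derive here for completeness.

We use the setting of [N2, §3]. The Heisenberg group $N$ has coordinates $(a,b,c,d;t)$, with $t$ central, and $\mathbf e$ is a nontrivial character of $\mathbb Q\backslash\mathbb A$. For $\xi\in\mathbb Q^\times$, let $F_\xi$ be the Fourier coefficient of $F$ for the character $\mathbf e(\xi t)$ of the centre. Characters $\chi$ of $N(\mathbb Q)\backslash N(\mathbb A)$ are indexed by rational quadruples through the symplectic form, and $F_\chi$ denotes the corresponding coefficient. The rational Weyl element $w_\alpha$ fixes the $c$-coordinates and interchanges $d$ and $t$ up to sign. We choose the representative that carries $t$ to $d$.

Let $U$ be the abelian normal subgroup $\{a=b=c=0\}$, respectively $\{a=b=0\}$. Let $F^U$ be the coefficient of $F$ for the character $\mathbf e(\xi t)$ of $U$. Every character of $U(\mathbb Q)\backslash U(\mathbb A)$ with the same restriction to the centre is conjugate to this one by a unique rational $\gamma=(a,0,0,0;0)$, respectively $(a,b,0,0;0)$.

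Conjugation by $w_\alpha$ turns $\mathbf e(\xi t)$ into $\mathbf e(\xi d)$. The latter is trivial on the centre, and its extensions to $N$ are the characters $\chi=(\xi,*,*,*)$, respectively $(\xi,0,*,*)$. Two abelian Fourier expansions now give, for any smooth $F$ on $\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A)$,

$$F_\xi(g)=\sum_\gamma F^U(\gamma g)=\sum_\gamma\sum_\chi F_\chi(w_\alpha\gamma g).$$

These are the two expansions of [N2, Theorem 1.1], written as iterated sums.

If $F$ satisfies (1), each $F_\chi$ has moderate growth by the Corollary. Pollack's theorem [P, Theorem 1.2.1(1)(a)] then says that $F_\chi$ vanishes on $G\times\mathbf G(\mathbb A_f)$ whenever the cubic polynomial $p_\chi$ has a zero in the tube domain. Removing those terms gives [N2, Theorem 3.8(1)].

The other assertions of [N2] about the Jacobi group are the invariance of the individual series $\Theta_\chi$ and Theorems 1.4 and 1.5. They are separate from the Köcher principle, and are neither used nor claimed here.
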